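\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{itheorem}{Theorem}
\newtheorem{icorollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\ww}{\mathrm{w}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
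\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\aut}{\mathrm{Aut}_{\mathrm{red}}}

\title[Toric fibrations in arbitrary K\"ahler classes]{The Yau--Tian--Donaldson correspondence on toric fibrations in arbitrary K\"ahler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jubert proved that a compatible K\"ahler class on a semi-simple principal toric fibration is extremal exactly when the Delzant polytope of the fiber is weighted uniformly K-stable. We determine how far this criterion extends. It holds on any toric fibration, with or without blow-downs, and in any K\"ahler class, provided that the reduced classes on the base contain cscK metrics and satisfy a concavity inequality between intersection numbers. Conversely, both conditions are necessary for the criterion to hold on all split $\PP^1$-bundles over the base. We classify the surfaces and the irreducible hyperk\"ahler manifolds over which it always holds. For instance, all the bundles $\PP(\cO\oplus L)$ over a K3 surface are extremal in every K\"ahler class if and only if the surface has no $(-2)$-curve.
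\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The existence of a constant scalar curvature K\"ahler (cscK) metric is now known to be equivalent to uniform versions of K-stability \cite{BJ,DZ,Li,Tr1,Tr2}. These conditions are hard to test, and one would like to know when they reduce to a condition on a single polytope, as they do for toric manifolds \cite{Don,CLS,CC,He}.

Apostolov, Calderbank, Gauduchon and T\o nnesen-Friedman \cite{ACGT2} conjectured such a reduction for extremal metrics on the \emph{semi-simple rigid toric fibrations} of \cite{ACGT1}, in the \emph{compatible} K\"ahler classes produced by the generalized Calabi construction. Jubert \cite[Theorem 1]{Ju} proved the conjecture, with uniform stability of the polytope, for \emph{semi-simple principal} fibrations: the base is a product of cscK Hodge manifolds and there are no blow-downs. Non-toric fibers were considered in \cite{AJL}. Jubert and Yin \cite{JY} treated projective bundles over a curve and a class of toric manifolds, where blow-downs occur, using the existence theory for weighted cscK metrics \cite{DJL,HL}. See also \cite{Ju2} for applications.

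In these works on fibrations, an ansatz turns the extremal equation into an equation on the fiber. This restricts both the base and the K\"ahler class. If $L$ is an ample line bundle on a K3 surface, the K\"ahler cone of $\PP(\cO\oplus L)$ has dimension $21$, and the compatible classes form a subcone of dimension $2$. The weighted stability of the polytope makes sense in every class, however, because the weights are cohomological. We ask when it still decides the existence of an extremal metric.

\subsection{Main results}
Let $M$ be a toric fibration over a compact K\"ahler manifold $S$ of dimension $d\geq1$, with fiberwise torus $\T$. Blow-downs are allowed, see Definition \ref{d:fibration}. A K\"ahler class $\Omega$ on $M$ determines a Delzant polytope $P$, with interior $P^0$, and an affine family of \emph{reduced classes} $\alpha_x\in H^{1,1}(S,\R)$, $x\in P$. For $x\in P^0$, $\alpha_x$ is the class of the K\"ahler quotient at level $x$. We put
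\begin{equation}\label{weights}
\vv(x)=\frac{\alpha_x^d}{d!},\qquad \rr(x)=4\pi d\,\frac{c_1(S)\cdot\alpha_x^{d-1}}{\alpha_x^d},\qquad \ww=\vv\,(\ell_\ext-\rr).
\end{equation}
Here $\ell_\ext$ is the unique affine function such that
\[
\cF(f)=2\int_{\partial P}f\vv\,d\sigma-\int_Pf\ww\,dx
\]
vanishes on affine functions, and $d\sigma$ is the lattice measure on $\partial P$. Fix $x_0\in P^0$. We say that $P$ is \emph{$(\vv,\ww)$-uniformly K-stable} if there is $\delta>0$ such that
\[
\cF(f)\geq\delta\int_Pf\vv\,dx\quad\text{for all continuous convex $f$ on $P$ with } f\geq f(x_0)=0.
\]
For compatible classes, this is equivalent to the condition used in \cite{Ju,JY}.

By a \emph{test configuration} $\cS$ for $S$ we mean a manifold obtained from $S\times\PP^1$ by successively blowing up smooth $\C^*$-invariant centers lying over $0\in\PP^1$. A class $\cA\in H^{1,1}(\cS,\R)$ is \emph{relatively K\"ahler} if it becomes K\"ahler after adding a multiple of the fiber class. We write $\cA|_S$ for its restriction to a general fiber.

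\begin{define}\label{d:B}
A convex set $A$ of K\"ahler classes on $S$ has the \emph{Bergstr\"om property} if, for every test configuration $\cS$, the function
\[
b(\cA)=\frac{1}{2\pi(d+1)}\,\frac{\cA^{d+1}}{(\cA|_S)^d}
\]
is concave on the set of relatively K\"ahler classes with $\cA|_S\in A$.
\end{define}

The name refers to Bergstr\"om's inequality, by which the quotient of the determinant by a principal minor of corank one is concave on positive matrices. Analogues for convex bodies are studied in \cite{FGM}. The property involves only the base, and it can be tested on the segments of $A$.

\begin{itheorem}\label{thm1}
Let $M$ be a toric fibration over $S$ and let $\Omega$ be any K\"ahler class on $M$. Suppose that each $\alpha_x$, $x\in P^0$, contains a cscK metric, and that the set of these classes has the Bergstr\"om property. Then $\Omega$ contains an extremal metric if and only if $P$ is $(\vv,\ww)$-uniformly K-stable.
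\end{itheorem}

Both hypotheses hold in the setting of the generalized Calabi construction. We obtain the uniform version of the conjecture of \cite{ACGT2} for all the fibrations it concerns, which includes \cite[Theorem 1]{Ju} and the existence theorem of \cite{JY} for projective bundles. We do not address the non-uniform version.

\begin{icorollary}\label{cor1}
Let $\Omega$ be a compatible K\"ahler class on a semi-simple rigid toric fibration over a local product of cscK manifolds, possibly with blow-downs. The following are equivalent:
\begin{enumerate}
\item $\Omega$ contains an extremal metric;
\item $\Omega$ contains a compatible extremal metric;
\item $P$ is $(\vv,\ww)$-uniformly K-stable.
\end{enumerate}
\end{icorollary}

Call a $\T$-invariant metric \emph{vertically extremal} if its scalar curvature is an affine function of the momentum map of $\T$. Up to an automorphism, every extremal metric is of this kind under the hypotheses of Theorem \ref{thm1}, and also whenever $\aut(S)$ is trivial. We say that the \emph{polytope criterion holds} for $(M,\Omega)$ if the existence of a vertically extremal metric in $\Omega$ is equivalent to the $(\vv,\ww)$-uniform K-stability of $P$. The next result shows that the hypotheses of Theorem \ref{thm1} are optimal as conditions on the base.

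\begin{itheorem}\label{thm2}
Let $U$ be an open convex subcone of the K\"ahler cone of $S$. The following are equivalent:
\begin{enumerate}
\item the polytope criterion holds for all toric fibrations over $S$ and all K\"ahler classes such that $\alpha_x\in U$ for $x\in P^0$;
\item the same is true for the bundles $\PP(\cO\oplus L)\to S$;
\item every class in $U$ contains a cscK metric, and every segment in $U$ parallel to $\mathrm{NS}(S)_\R$ has the Bergstr\"om property.
\end{enumerate}
\end{itheorem}

We call $S$ a \emph{universal base} if these conditions hold for the whole K\"ahler cone.

\begin{itheorem}\label{thm3}
\begin{enumerate}
\item A compact K\"ahler surface is a universal base if and only if it has no curve of negative self-intersection and admits a cscK metric. The second condition follows from the first unless the surface is ruled.
\item An irreducible hyperk\"ahler manifold is a universal base if and only if its K\"ahler cone equals its positive cone.
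\item On a projective universal base, every nef and big class is K\"ahler.
\end{enumerate}
\end{itheorem}

\begin{icorollary}\label{cor2}
Let $S$ be an irreducible hyperk\"ahler manifold, for instance a K3 surface. If its K\"ahler cone equals its positive cone, then every $\PP(\cO\oplus L)\to S$ admits an extremal metric in every K\"ahler class. Otherwise there is a line bundle $L$ such that, for all large $N$, $\PP(\cO\oplus L^N)$ has a K\"ahler class with uniformly K-stable polytope and no extremal metric. If $S$ is projective, $L$ can be any ample line bundle.
\end{icorollary}

For ample $L$, the manifolds $\PP(\cO\oplus L^N)$ are semi-simple principal toric fibrations. Thus the compatibility of the class cannot simply be deleted from Jubert's theorem, even if all reduced classes are Ricci-flat.

The proof of Theorem \ref{thm1} uses no ansatz. A Legendre transform along the fibers writes the Mabuchi energy of any $\T$-invariant metric as the sum of three terms: the integral over $P$ of the Mabuchi energies of its K\"ahler quotients, a logarithmic term, and $\cF(e)$, where $-e(x)$ is the Monge--Amp\`ere energy of the quotient at level $x$. The function $e$ need not be convex. The Bergstr\"om property makes it convex up to an arbitrarily small multiple of the entropy, and this suffices.

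\subsection{Outline of the paper}
Section \ref{s:energy} collects known facts on energy functionals. In Section \ref{s:fibrations} we compute the Mabuchi energy of a toric fibration. Section \ref{s:B} studies the Bergstr\"om property. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s:existence} and \ref{s:converse}, and the other results in Section \ref{s:applications}.

\section{Energy and entropy}\label{s:energy}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $m$. We use $dd^c=2i\partial\bar\partial$, $\omega_\varphi=\omega+dd^c\varphi$ and $\Delta_\omega=\tr_\omega dd^c$. We write $\cK(X,\omega)$ for the space of smooth K\"ahler potentials. Fix a smooth probability volume form $\mu_X$ and set $\Ent(\nu)=\int\log(\nu/\mu_X)\,d\nu\geq0$. For an $\omega$-psh function $\varphi$ of finite energy, put
\[
\MA(\varphi)=\frac{\omega_\varphi^m}{[\omega]^m},\qquad
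E_\omega(\varphi)=\frac{1}{(m+1)[\omega]^m}\sum_{k=0}^m\int_X\varphi\,\omega_\varphi^k\wedge\omega^{m-k},
\]
and $J_\omega(\varphi)=\sup\varphi-E_\omega(\varphi)$. If $\rr$ is the mean scalar curvature, the Mabuchi energy has variation $-\int\dot\varphi\,(\Scal(\omega_\varphi)-\rr)\,\MA(\varphi)$ and is given by the Chen--Tian formula
\begin{equation}\label{chen-tian}
\begin{split}
\cM_\omega(\varphi)={}&\Ent(\MA(\varphi))-\Ent(\MA(0))+\rr E_\omega(\varphi)\\
&-\frac{2}{[\omega]^m}\sum_{k=0}^{m-1}\int_X\varphi\,\Ric(\mu_X)\wedge\omega_\varphi^k\wedge\omega^{m-1-k}.
\end{split}
\end{equation}
We also view $J$ and $\cM$ as functions of the metric. A relative Mabuchi energy is obtained by replacing $\rr$, in the variation, by the extremal affine function of the momentum map of a torus. Both energies differ from $\Ent(\MA(\varphi))$ by at most $C(1+J(\varphi))$.

We use the following facts. A general reference is \cite{GZ}.
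\begin{itemize}
\item[(E1)] $E$ is increasing, concave and upper semicontinuous in $L^1$, and
\[
E(\psi)-E(\varphi)\leq\int(\psi-\varphi)\,\MA(\varphi).
\]
It is convex along subgeodesics and affine along weak geodesics. A weak geodesic between smooth K\"ahler potentials is $C^1$ \cite{Ch1}, and $\cM$ is convex along it \cite{BB}.
\item[(E2)] For a probability measure $\nu$, $\int g\,d\nu\leq\Ent(\nu)+\log\int e^g\,d\mu_X$. Since Tian's $\alpha$-invariant is positive, $\int(\sup\varphi-\varphi)\,d\nu\leq C(1+\Ent(\nu))$ for every $\omega$-psh $\varphi$. In particular $J(\varphi)\leq C(1+\Ent(\MA(\varphi)))$.
\item[(E3)] If $\varphi_j\to\varphi$ in $L^1$ and $\Ent(\MA(\varphi_j))\leq B$, then $E(\varphi_j)\to E(\varphi)$ and $\Ent(\MA(\varphi))\leq B$ \cite[Theorem 2.17]{BBEGZ}.
\item[(E4)] If $\sup\varphi=0$, then $\int\exp\big(c(1+J(\varphi))^{-1/m}|\varphi|^{1+1/m}\big)d\mu_X\leq C$, with uniform $c,C>0$ \cite[Theorem B]{DGL}.
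\item[(E5)] A metric whose scalar curvature is an affine function of the momentum map of a torus (possibly trivial) minimizes the corresponding relative Mabuchi energy among invariant metrics \cite{BB,La}.
\end{itemize}

\begin{theorem}[\cite{CC,He,BDL}; see \cite{AJL} and {\cite[Section 5]{Ju}} for this form]\label{t:CC}
Let $T\subset\aut(X)$ be a maximal compact torus preserving $\omega$, and $\cM^T$ the relative Mabuchi energy. Then $[\omega]$ contains an extremal metric if and only if there are $\delta,C>0$ such that
\[
\cM^T(\omega')\geq\delta\inf_{\gamma\in T^\C}J(\gamma^*\omega')-C
\]
for all $T$-invariant K\"ahler metrics $\omega'\in[\omega]$.
\end{theorem}

\section{Toric fibrations and their Mabuchi energy}\label{s:fibrations}

\subsection{Toric fibrations}
Let $\T$ be an $\ell$-dimensional torus with Lie algebra $\mathfrak t$, let $Q\to S$ be a holomorphic principal $\T^\C$-bundle, and let $V$ be a smooth projective toric variety under $\T^\C$. The bundle $\pi:\hat M=Q\times_{\T^\C}V\to S$ has dimension $n=d+\ell$ and contains $Q$ as a dense open set.

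\begin{define}\label{d:fibration}
A \emph{toric fibration over $S$} is a compact connected K\"ahler manifold $M$ with a holomorphic $\T^\C$-action and an equivariant holomorphic map $\beta:\hat M\to M$ which is an open embedding on $Q$ and an immersion on each fiber of $\pi$. It is \emph{principal} if $\beta$ is an isomorphism.
\end{define}

For example, a projective bundle $\PP(E_0\oplus\dots\oplus E_\ell)$ is a toric fibration over the fiber product of the $\PP(E_j)$. We identify $Q$ with its image in $M$, which is the locus where the action is free.

\begin{lemma}\label{l:torus}
Let $T_S\subset\aut(S)$ be a maximal compact torus. There is a maximal compact torus $T\subset\aut(M)$ which is an extension of $T_S$ by $\T$.
\end{lemma}

\begin{proof}
We argue as in \cite[Proposition 1]{ACGT2}. Reduce the structure group of $Q$ to $\T$ so that the Chern curvature is $T_S$-invariant. Its components are differences of invariant K\"ahler forms, so they have momentum maps. These lift the Lie algebra of $T_S$ to commuting vector fields preserving the connection, which generate with $\T$ a compact torus $T$. This torus acts on $\hat M$ with fixed points, and the action descends to $M$ by Blanchard's lemma.

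A compact torus $T'\supset T$ in $\aut(M)$ preserves $Q$ and acts in a Hamiltonian way on the K\"ahler quotient $S$. Its image is therefore $T_S$. The kernel consists of holomorphic maps $S\to\T^\C$, which are constant, so it is $\T$. Hence $T'=T$.
\end{proof}

\subsection{Symplectic potentials}
Fix a K\"ahler class $\Omega$ on $M$ and a $T$-invariant metric $\omega^0\in\Omega$. Let $P=\{L_j\geq0\}\subset\mathfrak t^*$ be the Delzant polytope of the restriction of $\beta^*\Omega$ to a fiber. Let $u_P=\frac12\sum L_j\log L_j$, and let $\Phi_P$ be its Legendre transform.

A reduction of $Q$ to $\T$ gives an identification $(s,y):Q/\T\to S\times\mathfrak t$, with $dd^cy=\pi^*F$ for the curvature form $F$. The form $dd^c\Phi_P(y)$ extends smoothly to $\hat M$. By the Leray--Hirsch theorem and the $dd^c$-lemma, $\omega^0=\pi^*\theta_0+dd^c\Phi^0$ on $Q$, where $\theta_0$ is a closed $(1,1)$-form on $S$ and $\Phi^0-\Phi_P(y)$ is smooth on $\hat M$. We set
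\[
\theta_x=\theta_0+\langle x,F\rangle,\qquad\alpha_x=[\theta_x].
\]
The differences $\alpha_x-\alpha_{x'}$ lie in $\mathrm{NS}(S)_\R$.

Let $\omega=\omega^0+dd^cf$ be a $\T$-invariant K\"ahler metric and $\Phi=\Phi^0+f$. Its momentum map is $x=\partial_y\Phi$, and its \emph{symplectic potential} is
\[
u(s,x)=u_x(s)=\sup_y\big(\langle x,y\rangle-\Phi(s,y)\big).
\]
Put $G=\Hess_x(u)$ and $H=G^{-1}$. We apply the toric theory \cite{Ab,ACGT1} on each fiber, with $s$ as a smooth parameter. It shows that $u-u_P$, $H$ and $\log\det G-\log\det\Hess(u_P)$ are smooth on $S\times P$, and that
\begin{equation}\label{ipp}
\int_P gH_{ij}h_{,ij}\,dx=\int_P(gH_{ij})_{,ij}\,h\,dx+2\int_{\partial P}gh\,d\sigma
\end{equation}
for $g,h$ smooth on $P$, see \cite[Lemma 3.3.5]{Don} and \cite[Section 7]{Ju}. The group $\T^\C$ acts by adding affine functions of $x$ to $u$.

Take local holomorphic logarithmic fiber coordinates $\zeta'+i\zeta''$, so that $y=\zeta'+h(s)$, and write $\theta_0=dd^ck$. The Legendre transform of $k+\Phi$ in $\zeta'$ is $U=u-k-\langle x,h\rangle$. Hence $\zeta'=\partial_xU$ and $d^c(k+\Phi)=\langle x,d\zeta''\rangle-d^c_SU$. With $\vartheta=d\zeta''-d_S^c\partial_xU=G\,d^cx$, we obtain the classical normal form (cf.\ \cite{PP})
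\begin{equation}\label{normal}
\omega=\omega_x+\langle dx\wedge\vartheta\rangle,\qquad g=g_x+G(dx,dx)+H(\vartheta,\vartheta),\qquad\omega_x:=\theta_x-dd^cu_x.
\end{equation}
Thus $\omega_x$ is the K\"ahler quotient metric for $x\in P^0$. It is smooth and semipositive for all $x\in P$.

Define $\rho\in C^\infty(S\times P)$ by $\omega_x^d/d!=\rho\,\mu_S$, so that $\int_S\rho\,d\mu_S=\vv$. By \eqref{normal}, $\rho$ is comparable to the squared norm of the Jacobian of $\beta$. This Jacobian can vanish only along the toric divisors of $\hat M$. So $\rho$ and $\vv$ are both comparable to $\prod L_j^{d_j}$ for some integers $d_j\geq0$. In particular $\omega_x$ is K\"ahler on the convex set $P^+=\{x\in P:\vv(x)>0\}$.

We mark the objects attached to $\omega^0$ with a superscript $0$. For $x\in P^+$, let $E_x,J_x,\cM_x$ be the functionals of $(S,\omega^0_x)$, and put
\[
\varphi_x=u^0_x-u_x\in\cK(S,\omega_x^0),\qquad\mu_x=\MA(\varphi_x)=\frac{\rho}{\vv}\mu_S,\qquad e(x)=-E_x(\varphi_x).
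\]
The function $e$ is bounded, and $\vv e$ is smooth on $P$. Under a variation of $f$ we have $\dot f=-\dot u=\dot\varphi$ at corresponding points. The measure $\MA(f)$ pushes forward to $\mathcal V^{-1}\rho\,d\mu_S\,dx$, where $\mathcal V=\int_P\vv\,dx$. Since the Legendre transform reverses order, it follows that
\begin{equation}\label{J}
\sup_Mf=\sup_{S\times P}(u^0-u),\qquad J(f)=\frac1{\mathcal V}\int_Pe\vv\,dx+\sup_{S\times P}(u^0-u).
\end{equation}

\subsection{Scalar curvature and stability}
By \eqref{normal}, on $Q$ we have
\begin{equation}\label{ricci}
\Ric(\omega)=\pi^*\Ric(\mu_S)-\tfrac12dd^c\log(\rho\det H),
\end{equation}
and $\Delta_\omega\psi=\Delta_{\omega_x}\psi+\rho^{-1}(\rho H_{ij}\psi_{,j})_{,i}$ for invariant functions $\psi$. The identity $H_{ij}(\log\det H)_{,j}=H_{ij,j}$ then gives
\begin{equation}\label{scal}
\rho\,\Scal(\omega)=\rho\,\Scal(\omega_x)+\rho\,\Delta_{\omega_x}\log\det G-(\rho H_{ij})_{,ij}.
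\end{equation}

The next two statements are a variant of \cite{CLS}. We write $\Delta_P$ for the Euclidean Laplacian on $P$.

\begin{lemma}\label{l:stable}
Suppose that $\cF(f)\geq c\int_P\mathrm{dist}(x,\partial P)\,(\Delta_Pf)\,\vv\,dx$ for some $c>0$ and all smooth convex $f$. Then $P$ is $(\vv,\ww)$-uniformly K-stable.
\end{lemma}

\begin{proof}
Take $x_0=0$ and let $f$ be smooth and convex. The Poincar\'e inequality gives an affine $a$ with $\|f-a\|_{L^1(\frac78P)}\leq C\cF(f)$. By convexity, $|f-a|\leq C\cF(f)$ on $\frac34P$.

For $z\in\partial P$ put $g(q)=(f-a)(qz)$. Taylor's formula at $\frac12$ gives
\[
g(q')\leq C\cF(f)+\int_{1/2}^{q'}(1-q)g''(q)\,dq,\qquad\tfrac12\leq q'\leq1.
\]
Since all the classes $\alpha_x$ are nef, $\vv(q'z)\leq2^d\vv(qz)$ for $\frac12\leq q\leq q'$. Integrating in $q'$ and $z$, we get $\int_P(f-a)\vv\,dx\leq C\cF(f)$.

Both bounds on $f-a$ pass to continuous convex $f$ by uniform approximation. If moreover $f\geq f(0)=0$, the first one forces $|a|\leq C\cF(f)$ on $P$, and the lemma follows.
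\end{proof}

\begin{prop}\label{p:necessary}
If $\Omega$ contains a vertically extremal metric, then $P$ is $(\vv,\ww)$-uniformly K-stable.
\end{prop}

\begin{proof}
Let $\Theta=\int_S\rho H\,d\mu_S$. For any $\T$-invariant metric and any smooth $h$ on $P$, \eqref{scal} and \eqref{ipp} give
\begin{equation}\label{average}
\int_P\int_S h\,(\Scal(\omega)-\ell_\ext)\,\rho\,d\mu_S\,dx=\cF(h)-\int_P\Theta_{ij}h_{,ij}\,dx.
\end{equation}
Taking $h$ affine shows that $\ell_\ext$ is the extremal affine function of $\T$. For a vertically extremal metric the left side therefore vanishes for all $h$. Since $G\leq C\,\mathrm{dist}(x,\partial P)^{-1}\mathrm{Id}$, Lemma \ref{l:stable} applies.
\end{proof}

\subsection{The Mabuchi energy}
Let $\cM^\T$ be the Mabuchi energy of $(M,\omega^0)$ relative to $\T$. When $S$ is a point, the following formula is Donaldson's \cite{Don}.

\begin{prop}\label{p:mabuchi}
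Up to an additive constant,
\begin{equation}\label{mabuchi}
\mathcal V\,\cM^\T(\omega)=\int_P\cM_x(\varphi_x)\,\vv\,dx+\cF(e)-\int_P\int_S\rho\log\det G\,d\mu_S\,dx.
\end{equation}
\end{prop}

\begin{proof}
We omit the measures. We have $\dot\rho=-\rho\Delta_{\omega_x}\dot u$ and $\vv\dot e=\int_S\dot u\rho$. Using \eqref{ipp} for the last one, the variations of the three terms are
\begin{gather*}
\int_P\int_S\dot u\,(\Scal(\omega_x)-\rr)\rho,\qquad
2\int_{\partial P}\int_S\dot u\rho-\int_P\int_S\dot u\,(\ell_\ext-\rr)\rho,\\
\int_P\int_S\dot u\,\big(\rho\Delta_{\omega_x}\log\det G-(\rho H_{ij})_{,ij}\big)-2\int_{\partial P}\int_S\dot u\rho.
\end{gather*}
Differentiation under the integral is legitimate: $\rho\,\Scal(\omega_x)$ is bounded by \eqref{scal}, $\rr\vv$ is a polynomial, and the singular part $\log\det\Hess(u_P)$ of $\log\det G$ contributes a constant. By \eqref{scal}, the sum is $\int_P\int_S\dot u(\Scal(\omega)-\ell_\ext)\rho$, which is the variation of the left side.
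\end{proof}

We need two estimates which are uniform up to $\partial P$.

\begin{lemma}\label{l:estimates}
There is $C_0$ such that $\rr+C_0\geq0$ on $P^0$ and, for all $\T$-invariant K\"ahler potentials $f$ with $\sup f=0$,
\begin{gather}
\cM_x(\varphi_x)+(\rr(x)+C_0)\,e(x)\geq\Ent(\mu_x)+\log\vv(x)-C_0\qquad(x\in P^0),\label{lower}\\
\int_P\int_S\rho\log\det G\,d\mu_S\,dx\leq C_0\log(2+J(f)).\label{log}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{J} we have $\varphi_x\leq0$ and $e\geq0$.

Choose $B>0$ so that $\omega'=B\omega^0+\Ric(\omega^0)$ is K\"ahler. By \eqref{ricci},
\[
\omega'=\pi^*(B\theta_0+\Ric(\mu_S))+dd^c(B\Phi^0+R),\qquad R=-\tfrac12\log(\rho^0\det H^0),
\]
and $R\to+\infty$ as $y\to\infty$. For $x\in P$, the function $\Phi^0-\langle x,y\rangle$ is bounded below, so $B\Phi^0+R-\langle Bx,y\rangle$ is proper in $y$. Hence $Bx$ is an interior value of the momentum map of $\omega'$. The K\"ahler quotients of $\omega'$ at these levels form a smooth family of K\"ahler forms in the classes $B\alpha_x+2\pi c_1(S)$, $x\in P$.

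Consequently there is a smooth family of probability volume forms $\nu_x$, $x\in P$, with $\Ric(\nu_x)\geq-B\omega_x^0$. This gives $\rr\geq-2dB$. Now write \eqref{chen-tian} with $\nu_x$ in place of $\mu_S$. The entropies change by a bounded amount, the last term is at least $-2B(d+1)e(x)$, and $\Ent(\mu^0_x)\leq C-\log\vv(x)$. This proves \eqref{lower}.

For \eqref{log}, fix a K\"ahler form $\hat\omega$ on $S$ with $\hat\omega\geq\theta_x$ for all $x\in P$, and put $\hat e(x)=-E_{\hat\omega}(-u_x)$. Then $\hat e-u_P$ is smooth on $P$. Since $E_{\hat\omega}$ is concave and $\hat\omega-dd^cu_x\geq\omega_x$,
\[
\Delta_P\hat e\geq c\int_S\rho\tr G\,d\mu_S.
\]
The form $\hat\omega_x=\hat\omega-dd^cu_x^0$ is bounded and $\rho^0\geq c\vv$, so $\omega^0_x\leq\hat\omega_x\leq C\vv^{-1}\omega_x^0$. We have $\hat e=-E_{\hat\omega_x}(\varphi_x)+O(1)$ with $\varphi_x\leq0$. Expanding the energy gives $|\hat e|\leq C(1+\vv^{1-d}e)$.

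Let $\varpi$ be a power of $\prod L_j$, at least the square, so large that $|\Delta_P\varpi|\leq C\vv^d$. Then
\[
c\int_P\int_S\varpi\rho\tr G\leq\int_P\hat e\,\Delta_P\varpi\leq C\Big(1+\int_Pe\vv\Big)\leq C(1+J(f)).
\]
Finally $\log\det G\leq\ell\log(\varpi\tr G)-\ell\log\varpi$, and $\log\varpi$ is integrable. Jensen's inequality gives \eqref{log}.
\end{proof}

\section{The Bergstr\"om property}\label{s:B}

\subsection{Rays of a test configuration}
Let $\cA$ be a relatively K\"ahler class on $\cS$, and let $\omega\in\alpha=\cA|_S$ be a K\"ahler form. Omitting pull-backs, $\cA=\alpha+2\pi[D]$ for a real divisor $D$ supported on the central fiber. Choose an $S^1$-invariant form in $\cA$ that becomes K\"ahler after adding a form from $\PP^1$. Off the central fiber it equals $\omega+dd^c\chi$, where $\chi+\log|\sigma_D|$ is smooth for a local equation $\sigma_D$ of $D$.

Let $\tau$ be the coordinate on $\PP^1$. We call the family of slices $\chi^t\in\cK(S,\omega)$ at $\tau=e^{-t}$, $t\geq0$, a \emph{ray of $\cA$}. It satisfies
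\begin{equation}\label{ray}
|\chi^t|\leq Kt+O(1),\qquad\Ent(\MA(\chi^t))=O(1+t),\qquad\lim_{t\to\infty}E_\omega(\chi^t)/t=b(\cA),
\end{equation}
where $K$ depends only on $D$, and not on $\omega$. The first two bounds hold because $\sigma_D^{\pm1}$ and $\omega+dd^c\chi$ grow at most like a power of $1/|\tau|$. The limit follows by integrating $(\omega+dd^c\chi)^{d+1}$ along the fibers, see \cite{DR,SD}. Convex combinations of rays are rays of the corresponding convex combinations of classes. In particular $b$ is concave on classes with a fixed restriction to $S$.

\subsection{Sufficient conditions}

\begin{lemma}\label{l:volume}
Let $\omega_0,\omega_1$ be K\"ahler forms on $S$ and $\omega=\frac12(\omega_0+\omega_1)$. Let $\nu_0,\nu_1,\nu$ be their normalized volume forms. For $\varphi_i\in\cK(S,\omega_i)$,
\[
\tfrac12\big(E_{\omega_0}(\varphi_0)+E_{\omega_1}(\varphi_1)\big)-E_\omega\big(\tfrac12(\varphi_0+\varphi_1)\big)\leq\max_i\|\nu_i-\nu\|_{L^1}\sup|\varphi_i|.
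\]
\end{lemma}

\begin{proof}
Let $\dot\varphi_i$ be the initial velocity of the weak geodesic from $0$ to $\varphi_i$, parametrized by $[0,1]$. Then $|\dot\varphi_i|\leq\sup|\varphi_i|$ and $E_{\omega_i}(\varphi_i)=\int\dot\varphi_i\,d\nu_i$. The average of the two geodesics is a subgeodesic for $\omega$. By convexity of the energy along it, $E_\omega(\frac12(\varphi_0+\varphi_1))\geq\frac12\int(\dot\varphi_0+\dot\varphi_1)\,d\nu$.
\end{proof}

\begin{prop}\label{p:sufficient}
A convex set $A$ of K\"ahler classes has the Bergstr\"om property in each of the following cases.
\begin{enumerate}
\item Any two classes of $A$ contain K\"ahler forms $\omega_0,\omega_1$ for which $\max_i\|\nu_i-\nu\|_{L^1}$ is arbitrarily small.
\item $A=\{\sum t_a\gamma_a:t_a>0\}$, where the $\gamma_a$ are nef, $\sum\gamma_a$ is K\"ahler, and $(\sum t_a\gamma_a)^d$ is a constant times a monomial $\prod t_a^{m_a}$.
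\end{enumerate}
\end{prop}

\begin{proof}
In case (1), apply Lemma \ref{l:volume} to rays of two classes $\cA_0,\cA_1$ and let $t\to\infty$. By \eqref{ray}, the failure of midpoint concavity of $b$ is at most $K\max_i\|\nu_i-\nu\|_{L^1}$. As $K$ is independent of the forms, $b$ is concave.

In case (2), choose K\"ahler forms $\eta_a\in\gamma_a+\varepsilon\sum_{a'}\gamma_{a'}$. For small $\varepsilon$, two given classes of $A$ are represented by forms $\omega_i=\sum t_{ia}\eta_a$, whose coefficients have positive limits as $\varepsilon\to0$. Every monomial of degree $d$ in the $\eta_a$ other than $\bigwedge\eta_a^{m_a}$ is a positive measure whose mass tends to $0$. So $\nu_0,\nu_1,\nu$ are all within $o(1)$ of the normalization of $\bigwedge\eta_a^{m_a}$, and (1) applies.
\end{proof}

\subsection{An obstruction}

\begin{prop}\label{p:obstruction}
Suppose that $A$ has the Bergstr\"om property. For every irreducible subvariety $Z\subset S$ of codimension $k\geq1$, the function
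\[
\alpha\mapsto\Big(\frac{\alpha^d}{\alpha^{d-k}\cdot Z}\Big)^{1/k}
\]
is concave on $A$. Consequently, if a segment of K\"ahler classes ends at a nef and big class which is not K\"ahler, it does not have the Bergstr\"om property.
\end{prop}

\begin{proof}
We use the deformation to the normal cone, as in \cite{RT}. Take a test configuration on which the ideal $\mathcal I_Z+(\tau)$ becomes $\cO(-D)$. For $\alpha$ in a compact segment of $A$ and small $c>0$, the class $\alpha-c[D]$ is a limit of relatively K\"ahler classes restricting to $\alpha$. So $b(\alpha-c[D])$ is concave in $(c,\alpha)$.

The push-forward of $(-D)^j$ to $S\times\PP^1$ is zero for $1\leq j\leq k$, and is $-[Z\times0]$ for $j=k+1$. Hence
\[
b(\alpha-c[D])=-C\,c^{k+1}g(\alpha)+O(c^{k+2}),\qquad g(\alpha)=\frac{\alpha^{d-k}\cdot Z}{\alpha^d},\quad C>0.
\]
Rescaling $c$ shows that $c^{k+1}g(\alpha)$ is convex. The determinant of its Hessian gives $kgg''\geq(k+1)g'^2$ along the segment, which means that $g^{-1/k}$ is concave.

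If $\gamma$ is nef and big but not K\"ahler, then $\gamma^{\dim Z}\cdot Z=0$ for some proper irreducible $Z$ by \cite{DP}. So $g^{-1/k}\to+\infty$ at $\gamma$, which is impossible for a concave function on a bounded interval.
\end{proof}

\subsection{Concavity up to entropy}
We now turn the Bergstr\"om property into an estimate for arbitrary potentials. We approximate rays by multiplier ideals as in \cite{BBJ}, and control the error by the entropy as in Li's proof that destabilizing rays are maximal \cite{Li}. For transcendental classes, see \cite{MP}.

\begin{lemma}\label{l:approx}
Let $\Psi\leq0$ be an $S^1$-invariant $\omega$-psh function on $S\times\{|\tau|<1\}$ whose slices $\psi^t$, $t>0$, have finite energy. For each integer $m\geq1$, take any test configuration on which the multiplier ideal $\mathcal I(m\Psi)$ becomes invertible. It carries a relatively K\"ahler class restricting to $[\omega]$, with a ray $\chi^t$, such that
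\begin{equation}\label{approx}
\kappa_m\chi^t\geq\psi^t-\frac tm-O(1),\qquad\log\int_Se^{2m(\kappa_m\chi^t-\psi^t)}d\mu_S\leq4t.
\end{equation}
Here $\kappa_m\geq1$, $\kappa_m\to1$, and the second inequality holds for $t$ outside a set of finite measure.
\end{lemma}

\begin{proof}
The ideal $\mathcal I(m\Psi)$ consists of the germs $g$ with $|g|^2e^{-2m\Psi}$ locally integrable. Finite energy functions have zero Lelong numbers, so $\Psi$ has zero Lelong numbers off $\tau=0$. The ideal is therefore trivial there. It is $S^1$-invariant, so it extends to a $\C^*$-invariant ideal on $S\times\PP^1$, and test configurations as in the statement exist. Write its pull-back as $\cO(-D)$.

We use Demailly's regularization \cite[Propositions 3.1 and 3.7]{Dem}. It glues finitely many local Bergman potentials, and so applies on the relatively compact set $S\times\{|\tau|<\frac12\}$. It gives $\Psi_m\geq\Psi$ and $\eta_m\to0$ with
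\[
\omega+dd^c\Psi_m\geq-\eta_m(\omega+dd^c|\tau|^2),\qquad\Psi_m=\frac1{2m}\log\sum|g_k|^2+O(1),
\]
where the $g_k$ are local generators of $\mathcal I(m\Psi)$.

For large $B$, the function $\max(\Psi_m+\eta_m|\tau|^2,B\log|4\tau|)$ equals its first entry near $\tau=0$ and its second entry near $|\tau|=\frac13$. It thus defines a closed positive current on $S\times\PP^1$. The pull-back of this current, minus $\frac{2\pi}m[D]$, is positive with locally bounded potentials. Hence $\mathcal N=(1+\eta_m)[\omega]-\frac{2\pi}m[D]$ is nef up to a multiple of the fiber.

Let $\cA'$ be a relatively K\"ahler class restricting to $[\omega]$. For $0<\eta\leq1/m$ and $\kappa_m=1+\eta_m+\eta$, the class $(\mathcal N+\eta\cA')/\kappa_m$ is relatively K\"ahler and restricts to $[\omega]$. If $\eta$ is small enough, its ray satisfies $|\kappa_m\chi-\Psi_m|\leq t/m+O(1)$ near $\tau=0$. This gives the first inequality. Since $e^{2m(\Psi_m-\Psi)}$ is locally integrable, we also have
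\[
\int_2^\infty e^{-4t}\int_Se^{2m(\kappa_m\chi^t-\psi^t)}d\mu_S\,dt<\infty,
\]
which gives the second.
\end{proof}

\begin{prop}\label{p:concave}
Let $\omega_0,\omega_1$ be K\"ahler forms on $S$ whose classes span a segment with the Bergstr\"om property. Let $\lambda_0,\lambda_1>0$ have sum $1$, and put $\omega=\sum\lambda_i\omega_i$. For every $\varepsilon>0$ there is $C$ such that
\[
\sum\lambda_iE_{\omega_i}(\varphi_i)-E_\omega(\varphi)\leq\varepsilon\,\Ent(\MA(\varphi))+C
\]
for all $\varphi_i\in\cK(S,\omega_i)$ and $\varphi\in\cK(S,\omega)$ with $\varphi\geq\sum\lambda_i\varphi_i$.
\end{prop}

\begin{proof}
Suppose not. There are then triples $(\varphi_{0,j},\varphi_{1,j},\varphi_j)$ for which the left side is at least $\varepsilon t_j+j$, where $t_j=\Ent(\MA(\varphi_j))$.

Adding constants, we may assume $\sup\varphi_{i,j}=0$. Then $\sup\varphi_j\geq\int\varphi_j\,d\mu_S\geq-C$, and $E(\varphi_j)\leq\sum\lambda_iE(\varphi_{i,j})\leq0$. By (E2), $\sup\varphi_j$ and the three energies are $O(1+t_j)$. In particular $t_j\to\infty$. After subtracting a common constant, the three functions are nonpositive and have energy at least $-Ct_j$.

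Join $0$ to each of them by a weak geodesic parametrized by $[0,t_j]$. These geodesics are nonpositive, and $\varphi_j^t\geq\sum\lambda_i\varphi_{i,j}^t$ by maximality. Convexity of $\cM$ gives $\cM(\varphi^t_j)\leq Ct$, so $\Ent(\MA(\varphi_j^t))\leq C(1+t)$.

Along a subsequence, the slopes of the three energies converge. We may also assume that the geodesics converge in $L^1_{\mathrm{loc}}(S\times\{0<|\tau|<1\})$, and slice by slice for almost every $t$. By (E1) and (E3), the limits satisfy $\varphi^t\geq\sum\lambda_i\varphi_i^t$ and, for almost every $t$,
\[
E(\varphi_i^t)\geq-a_it,\qquad E(\varphi^t)=-at,\qquad\Ent(\MA(\varphi^t))\leq C(1+t),
\]
where $a-\sum\lambda_ia_i\geq\varepsilon$. The limits are bounded above, so they extend across $\tau=0$ and decrease in $t$. Hence all their slices have finite energy.

Apply Lemma \ref{l:approx} to $\varphi_0^t$ and $\varphi_1^t$ on a common test configuration. We get classes $\cA_i$, rays $\chi_i^t$ and constants $\kappa_{i,m}$. Since $\varphi_i^t\leq0$, the first inequality in \eqref{approx} gives $\chi_i^t\geq\varphi_i^t-t/m-O(1)$. So
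\begin{equation}\label{b1}
b(\cA_i)\geq-a_i-1/m.
\end{equation}
Put $\nu_t=\MA(\varphi^t)$. By (E2) and the second inequality in \eqref{approx}, for $t$ outside a set of finite measure,
\[
\int(\kappa_{i,m}\chi_i^t-\varphi_i^t)\,d\nu_t\leq\frac{C(1+t)}m,\qquad\int|\varphi_i^t|\,d\nu_t\leq C(1+t),
\]
with $C$ independent of $m$. Hence $\int(\chi_i^t-\varphi_i^t)\,d\nu_t\leq\varepsilon_m(1+t)$ with $\varepsilon_m\to0$. By (E1),
\[
E\Big(\sum\lambda_i\chi_i^t\Big)-E(\varphi^t)\leq\sum\lambda_i\int(\chi_i^t-\varphi_i^t)\,d\nu_t\leq\varepsilon_m(1+t).
\]
Thus $b(\sum\lambda_i\cA_i)\leq-a+\varepsilon_m$. With \eqref{b1} and the concavity of $b$, we get $\varepsilon\leq\varepsilon_m+1/m$, which is false for large $m$.
\end{proof}

\section{Existence of extremal metrics is equivalent to uniform K-stability}\label{s:existence}

Throughout this section we assume the hypotheses of Theorem \ref{thm1}. By continuity of $b$, the set $\{\alpha_x:x\in P^+\}$ also has the Bergstr\"om property.

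Let $x\in P^0$, $z\in P^+$, $\lambda\in(0,1)$ and $x_\lambda=(1-\lambda)x+\lambda z$. With the fixed function $h=(1-\lambda)u_x^0+\lambda u_z^0-u^0_{x_\lambda}$, we have $\omega^0_{x_\lambda}=(1-\lambda)\omega_x^0+\lambda\omega_z^0+dd^ch$. Convexity of $u$ in $x$ gives $\varphi_{x_\lambda}+h\geq(1-\lambda)\varphi_x+\lambda\varphi_z$. Proposition \ref{p:concave} therefore yields, for all $\T$-invariant metrics in $\Omega$,
\begin{equation}\label{almost}
e(x_\lambda)\leq(1-\lambda)e(x)+\lambda e(z)+\varepsilon\,\Ent(\mu_{x_\lambda})+C(\varepsilon,x,z,\lambda).
\end{equation}

\subsection{The extremal vector field}
Let $\gamma\in T^\C$ cover $\bar\gamma\in T_S^\C$. The momentum map of $\gamma^*\omega$ is the pull-back of that of $\omega$. So its quotient metrics are $\bar\gamma^*\omega_x$, and its matrix $G$ is the pull-back of that of $\omega$ by $\bar\gamma$.

\begin{lemma}\label{l:vertical}
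The extremal affine function of $T$ is $\ell_\ext(x)$. Hence $\cM^T=\cM^\T$ on $T$-invariant metrics, and this functional is $T^\C$-invariant.
\end{lemma}

\begin{proof}
Let $\dot f_0$ be any Killing potential of $T$ for $\omega^0$. There is a one-parameter subgroup $\gamma_t$ of $T^\C$ such that $\gamma_t^*\omega^0$ has potential $f_t$, with $f_0=0$ and $\dot f_t=\gamma_t^*\dot f_0$. Then $\dot u_t=\bar\gamma_t^*\dot u_0$ and $\mu_{t,x}=\bar\gamma_t^*\mu_x^0$. It follows that $e_t=t\dot e_0$ and $\Ent(\mu_{t,x})=O(1+|t|)$.

Letting $t\to\pm\infty$ and then $\varepsilon\to0$ in \eqref{almost} shows that $\dot e_0$ is affine. So $\cF(e_t)=0$. The first term of \eqref{mabuchi} is constant in $t$ because the Futaki invariants of the $\alpha_x$ vanish. The last term is constant by change of variables. Differentiating at $t=0$, we find that $\Scal(\omega^0)-\ell_\ext(x)$ is orthogonal to $\dot f_0$.
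\end{proof}

\subsection{Sequences of small energy}
Put $N(\omega)=\inf_{\gamma\in\T^\C}J(\gamma^*\omega)$.

\begin{prop}\label{p:key}
Suppose that $P$ is $(\vv,\ww)$-uniformly K-stable. Let $\omega_j\in\Omega$ be $\T$-invariant metrics with $N_j=N(\omega_j)\to\infty$ and $\limsup\cM^\T(\omega_j)/N_j\leq0$. Then
\begin{enumerate}
\item $\liminf_j\cM_x(\varphi_{j,x})/N_j=0$ for almost every $x\in P^0$;
\item $\liminf_jJ_x(\varphi_{j,x})/N_j>0$ for every $x\in P^0$.
\end{enumerate}
\end{prop}

\begin{proof}
By (E5), the lower limit in (1) is nonnegative. So it suffices to prove (1) along a subsequence. We prove (2) by contradiction, so we may pass to subsequences there too. The action of $\T^\C$ changes $\varphi_{j,x}$ only by constants. We may thus assume $\omega_j=\omega^0+dd^cf_j$ with $\sup f_j=0$ and $J(f_j)\leq2N_j$. Then $e_j\geq0$.

\emph{Step 1: a weak limit.} The hypothesis gives $\Ent(\MA(f_j))\leq CN_j$. With $p=1+1/n$, (E2) and (E4) give $\int|f_j|^p\,\MA(f_j)\leq CN_j^p$. By definition of the Legendre transform, $0\leq u_j-u^0\leq-f_j$ at corresponding points. Moreover $e_j(x)\leq\int|\varphi_{j,x}|\,d\mu_{j,x}$. Hence $e_j/N_j$ is bounded in $L^p(\vv\,dx)$, and we may assume that it converges weakly to some $\bar e\geq0$. On $P^+$ put
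\[
e_-(z)=\liminf_je_j(z)/N_j.
\]
By Fatou's lemma, $e_-\leq\bar e$ almost everywhere.

From \eqref{mabuchi} and \eqref{log} we get
\begin{equation}\label{main}
\int_P\big(\cM_x(\varphi_{j,x})+(\rr+C_0)e_j\big)\vv\,dx+2\int_{\partial P}e_j\vv\,d\sigma\leq\int_P(\ell_\ext+C_0)e_j\vv\,dx+o(N_j).
\end{equation}
With \eqref{lower}, this implies
\begin{equation}\label{entropy}
\int_P\Ent(\mu_{j,x})\,\vv\,dx\leq CN_j.
\end{equation}

\emph{Step 2: the limit is convex.} Fix $z\in P^+$, $\lambda$ and $\varepsilon$. By \eqref{almost}, the positive part of
\[
N_j^{-1}\big(e_j(x_\lambda)-(1-\lambda)e_j(x)-\lambda e_j(z)-\varepsilon\,\Ent(\mu_{j,x_\lambda})\big)
\]
tends to $0$ for each $x\in P^0$. It is at most $e_j(x_\lambda)/N_j$, which is locally bounded in $L^p$. So it tends to $0$ in $L^1_{\mathrm{loc}}(P^0)$. Integrate against a nonnegative test function of $x$, use \eqref{entropy}, and let $j\to\infty$ and then $\varepsilon\to0$. This gives
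\begin{equation}\label{limit}
\bar e(x_\lambda)\leq(1-\lambda)\bar e(x)+\lambda e_-(z)\quad\text{for almost every }x.
\end{equation}
In particular $\bar e$ satisfies the midpoint inequality for almost all pairs. Its mollifications are then convex, so we may take $\bar e$ convex on $P^0$. Now \eqref{limit} holds for all $x\in P^0$. Extend $\bar e$ to $\partial P$ by radial limits from $x_0$. Taking $x=x_0$ and $\lambda\to1$, we obtain
\begin{equation}\label{pointwise}
\bar e(z)\leq e_-(z)\quad\text{for every }z\in P^+.
\end{equation}

\emph{Step 3: the limit is affine.} Let $m(x)\geq0$ be the lower limit in (1). Divide \eqref{main} by $N_j$. By \eqref{lower}, Fatou's lemma applies to the left side. Using \eqref{pointwise} and $\rr+C_0\geq0$, we see that the integrals defining $\cF(\bar e)$ converge and that
\[
\int_Pm\vv\,dx+\cF(\bar e)\leq0.
\]
Let $a$ be an affine function supporting $\bar e$ at $x_0$. The functions $(\bar e-a)(x_0+q(x-x_0))$ are continuous and convex on $P$, and they increase to $\bar e-a$ as $q\uparrow1$. Uniform stability thus gives $\cF(\bar e)\geq\delta\int_P(\bar e-a)\vv\,dx$. Hence $\bar e=a$ and $m=0$ almost everywhere. This proves (1).

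\emph{Step 4: proof of (2).} Suppose that $J_{x_*}(\varphi_{j,x_*})=o(N_j)$ for some $x_*\in P^0$. The function $g_j(x)=\int_Su_{j,x}\,d\mu_S$ is convex on $P$. The functions $-u_{j,x}$ are psh with respect to one fixed K\"ahler form, so $g_j(x)=\inf_Su_{j,x}+O(1)$ uniformly. Therefore
\[
-C\leq g_j(x)=e_j(x)-J_x(\varphi_{j,x})+O(1).
\]
Along a subsequence, $g_j/N_j$ converges locally uniformly on $P^0$ to a convex function $g\leq a$. By \eqref{pointwise}, $g(x_*)\geq e_-(x_*)\geq a(x_*)$. The convex function $g-a$ attains its maximum at an interior point, so $g=a$.

Convex functions that tend to $0$ locally uniformly on $P^0$ are bounded below by $-o(1)$ on all of $P$. Hence $\inf_{S\times P}(u_j-N_ja)\geq-o(N_j)$. Also $\int_P(e_j-N_ja)\vv\,dx=o(N_j)$. By \eqref{J}, the metric with symplectic potential $u_j-N_ja$ has $J=o(N_j)$. It lies in the $\T^\C$-orbit of $\omega_j$, which contradicts the definition of $N_j$.
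\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
If $\Omega$ contains an extremal metric, it contains a $T$-invariant one \cite{Ca}. This metric is vertically extremal by Lemma \ref{l:vertical}, and $P$ is uniformly K-stable by Proposition \ref{p:necessary}.

Conversely, suppose that $P$ is uniformly K-stable and that $\Omega$ has no extremal metric. By Theorem \ref{t:CC} and Lemma \ref{l:vertical}, there are $T$-invariant metrics $\omega_j$ with
\[
\cM^\T(\omega_j)\leq\hat N_j/j-j,\qquad\hat N_j=\inf_{\gamma\in T^\C}J(\gamma^*\omega_j).
\]
By $T^\C$-invariance, $\cM^\T(\omega_j)\geq-C(1+\hat N_j)$, so $\hat N_j\to\infty$. For any $\gamma_j\in T^\C$ we have $N(\gamma_j^*\omega_j)\geq\hat N_j$. Thus Proposition \ref{p:key} applies to every sequence $\gamma_j^*\omega_j$.

We may assume $N(\omega_j)\leq2\hat N_j$. By Proposition \ref{p:key}(1), there are $x_*\in P^0$ and a subsequence with $\cM_{x_*}(\varphi_{j,x_*})=o(\hat N_j)$. The quotient metrics $\omega_{j,x_*}$ are $T_S$-invariant, and $\alpha_{x_*}$ contains a cscK metric. Theorem \ref{t:CC}, applied on $S$, gives $\bar\gamma_j\in T_S^\C$ with $J_{x_*}(\bar\gamma_j^*\omega_{j,x_*})=o(\hat N_j)$. Lift $\bar\gamma_j$ to $\gamma_j\in T^\C$. The sequence $\gamma_j^*\omega_j$ contradicts Proposition \ref{p:key}(2). \qed

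\section{Necessity of the conditions on the base}\label{s:converse}

We first consider $P=[0,1]$. Here $\cF(f)=\int_0^1\Theta f''dx$ for smooth $f$, where
\begin{equation}\label{profile}
\Theta''=\vv(\rr-\ell_\ext),\quad\Theta(0)=\Theta(1)=0,\quad\Theta'(0)=2\vv(0),\quad\Theta'(1)=-2\vv(1).
\end{equation}
The next lemma is a simple case of the root counting argument of Hwang \cite{Hw}.

\begin{lemma}\label{l:roots}
If $\vv>0$ on $[0,1]$ and $\rr=0$, then $\Theta\geq c\,x(1-x)$ for some $c>0$.
\end{lemma}

\begin{proof}
By the boundary conditions it suffices to show $\Theta>0$ on $(0,1)$. Otherwise $\Theta'$ takes successively the signs $+,-,+,-$, and $\Theta''=-\vv\ell_\ext$ changes sign twice. This is impossible.
\end{proof}

\begin{prop}\label{p:counter}
Let $L$ be a line bundle on $S$. Suppose that a segment $A$ of K\"ahler classes parallel to $c_1(L)$ does not have the Bergstr\"om property. Then for all large $N$, the manifold $\PP(\cO\oplus L^N)$ has a K\"ahler class with reduced classes in $A$, with uniformly K-stable polytope, and with $\cM^\T$ unbounded below. This class contains no vertically extremal metric.
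\end{prop}

\begin{proof}
There is an affine family $\cA_x$, $x\in[0,1]$, of relatively K\"ahler classes such that $\alpha_x=\cA_x|_S\in A$ and $b(x)=b(\cA_x)$ satisfies $b''>0$. Necessarily $\alpha_0\neq\alpha_1$, so we may assume $\alpha_1-\alpha_0=2\pi\eta\,c_1(L)$ with $\eta>0$. Let $\vv$ and $\rr$ be given by \eqref{weights}. Choose K\"ahler forms $\omega_i\in\alpha_i$ and rays $\chi_i^t$ of $\cA_i$, $i=0,1$. Let $\omega_x$ and $\chi_x^t$ be their affine interpolations.

Put $k=N/\eta$, so that $k(\alpha_1-\alpha_0)=2\pi c_1(L^N)$. On $\PP(\cO\oplus L^N)$ take $P=[0,1]$, $\theta_x=k\omega_x$ and
\[
u^0=u_P,\qquad u^t=u_P-k\chi_x^t.
\]
These are symplectic potentials of K\"ahler metrics in one class. Indeed, $u^t$ gives the Calabi ansatz metric of the affine family of K\"ahler forms $k(\omega_x+dd^c\chi_x^t)$.

The data \eqref{weights} of this class are $k^d\vv$ and $\rr/k$. So $\cF(f)=k^d\int\Theta_kf''$, where $\Theta_k$ solves \eqref{profile} for $(\vv,\rr/k)$ and the corresponding affine function. As $k\to\infty$, $\Theta_k$ converges in $C^2$ to the solution for $(\vv,0)$. By Lemma \ref{l:roots}, $\Theta_k\geq c\,x(1-x)$ for large $k$, and $P$ is uniformly K-stable by Lemma \ref{l:stable}.

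Now apply \eqref{mabuchi} to $u^t$. The last term is independent of $t$, because $G=u_P''$. The Mabuchi energy \eqref{chen-tian} is scale invariant, so $\cM_x(k\chi_x^t)=\cM_{\omega_x}(\chi_x^t)\leq C(1+t)$ by \eqref{ray}, with $C$ independent of $k$ and $x$. Finally $e^t(x)/t\to-kb(x)$ boundedly. Therefore
\[
\limsup_{t\to\infty}\frac{\cM^\T(u^t)}{t}\int_0^1\vv\,dx\leq C-ck\int_0^1x(1-x)\,b''(x)\,dx,
\]
which is negative for large $k$. By (E5) there is no vertically extremal metric. Dividing the K\"ahler class by $k$ puts the reduced classes in $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The implication $(3)\Rightarrow(1)$ follows from Theorem \ref{thm1} and Lemma \ref{l:vertical}, and $(1)\Rightarrow(2)$ is clear.

Assume (2) and let $\alpha\in U$. A product class on $S\times\PP^1$ with reduced class $\alpha$ has a uniformly K-stable polytope and constant $\ell_\ext$. So it contains a cscK metric, which we may take $SO(3)$-invariant \cite{Ca}. An $SO(3)$-invariant K\"ahler metric on $S\times\PP^1$ is a product, so $\alpha$ contains a cscK metric.

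Suppose that the Bergstr\"om property fails on a segment of $U$ parallel to $\mathrm{NS}(S)_\R$. The positivity of a second derivative of $b$ is an open condition. So the property also fails on a segment of $U$ parallel to some $c_1(L)$, and Proposition \ref{p:counter} contradicts (2).
\end{proof}

\section{Applications}\label{s:applications}

\subsection{Proof of Corollary \ref{cor1}}
We recall the following from \cite{ACGT1} and \cite[Section 3]{ACGT2}. The manifold $M$ is a toric fibration, in the sense of Definition \ref{d:fibration}, over its stable quotient $S$. This quotient is locally a product of cscK manifolds $(S_a,\omega_a)$, among which are the projective spaces that are blown down. One can take
\[
\theta_x=\sum_a(\langle p_a,x\rangle+c_a)\,\omega_a.
\]
Every toric symplectic potential on $P$, viewed as a function independent of $s$, defines a K\"ahler metric in $\Omega$. These are the compatible metrics. We take $u^0=u_P$.

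For $x\in P^0$, the forms $\theta_x$ are cscK and all have the same normalized volume form. Proposition \ref{p:sufficient}(1) and Theorem \ref{thm1} give $(1)\Leftrightarrow(3)$. It remains to prove $(1)\Rightarrow(2)$.

Let $u$ be the symplectic potential of a vertically extremal metric, and put
\[
\bar u(x)=u_P(x)+e(x)=-E_{\theta_x}(-u_x).
\]
The function $\vv e$ is smooth on $P$ and is $O(\vv)$, and $\vv$ is $\prod L_j^{d_j}$ times a positive smooth function. So $e$ is smooth on $P$.

Fix $x\in P^0$, and let $\tilde u_{x'}$ be the first order Taylor polynomial of $u_{x'}$ at $x$. By Lemma \ref{l:volume}, whose right side is zero here, $x'\mapsto-E_{\theta_{x'}}(-\tilde u_{x'})$ is convex near $x$. The function $\bar u(x')$ exceeds it by $\frac12\int_SG(x'-x,x'-x)\,d\mu_x+O(|x'-x|^3)$. Hence
\[
\Hess(\bar u)\geq\int_SG\,d\mu_x\geq c\,\Hess(u_P).
\]
So $\bar u$ is a toric symplectic potential \cite{Ab} and defines a compatible metric.

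Compare $\bar u$ and $u$ in \eqref{mabuchi}. They have the same function $e$. The first term is zero for $\bar u$, and nonnegative for $u$ by (E5). By Jensen's inequality, $\int_S\log\det G\,d\mu_x\leq\log\det\Hess(\bar u)$. Thus $\cM^\T(\bar u)\leq\cM^\T(u)$. By (E5), $\bar u$ minimizes $\cM^\T$, so it is extremal. \qed

\subsection{Proof of Theorem \ref{thm3}}
For (3), let $\gamma$ be nef and big but not K\"ahler, and let $L$ be ample. By Proposition \ref{p:obstruction}, the segment $\gamma+tc_1(L)$, $0<t\leq1$, does not have the Bergstr\"om property.

We treat (1) and (2) together. Let $q$ be the intersection form or the Beauville--Bogomolov form. It is Lorentzian on $H^{1,1}(S,\R)$, and $\alpha^d=c\,q(\alpha)^{d/2}$ with $c>0$. A class in the positive cone is K\"ahler if and only if it is positive on all curves \cite{DP,Bou}. For a surface, the two cones therefore agree exactly when there is no negative curve.

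Suppose that the cones differ. There is then a curve whose $q$-dual class $\xi\in\mathrm{NS}(S)_{\mathbb Q}$ has $q(\xi)<0$. Let $\alpha$ be K\"ahler. For $t\geq0$, $q(\alpha+t\xi)$ increases until $q(\alpha+t\xi,\xi)=0$, and at that time $\alpha+t\xi$ is not K\"ahler. So this half-line leaves the K\"ahler cone at a nef and big class. By Proposition \ref{p:obstruction}, $S$ is not a universal base.

Suppose that the cones agree. Any two K\"ahler classes lie in an open cone spanned by two nef isotropic classes $\gamma,\gamma'$, or on a single ray. Since $(t\gamma+t'\gamma')^d=c\,(2q(\gamma,\gamma')tt')^{d/2}$, Proposition \ref{p:sufficient}(2) shows that the K\"ahler cone has the Bergstr\"om property. It remains to decide whether every class contains a cscK metric. In the hyperk\"ahler case this is Yau's theorem.

A surface without negative curves is minimal. So it is $\PP^2$, or a ruled surface $\PP(E)$, or $K_S$ is nef. The case of $\PP^2$ is clear. If $\PP(E)$ admits one cscK metric, then $E$ is polystable \cite{AT}, and every class contains a cscK metric by the Narasimhan--Seshadri theorem.

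If $K_S$ is nef, we use an argument of Donaldson and Chen \cite{Don2,Ch2}, see also \cite{CC}. Let $\alpha$ be K\"ahler and $\kappa=2\pi c_1(K_S)+\varepsilon\alpha$. The class $2\frac{\kappa\cdot\alpha}{\alpha^2}\alpha-\kappa$ has the same square as $\kappa$ and the same product with $\alpha$, so it is K\"ahler. By \cite{Ch2}, Donaldson's $J$-functional of $(\alpha,\kappa)$ is bounded below. Formula \eqref{chen-tian} then gives $\cM\geq\Ent-C\varepsilon J-C_\varepsilon$. For small $\varepsilon$ this is coercive by (E2), and $\alpha$ contains a cscK metric \cite{CC}. \qed

\subsection{Proof of Corollary \ref{cor2}}
Here $\rr=0$. By Lemmas \ref{l:roots} and \ref{l:stable}, every K\"ahler class on $\PP(\cO\oplus L)$ has a uniformly K-stable polytope. The first assertion follows from Theorem \ref{thm3}(2).

If the two cones differ, the proof of Theorem \ref{thm3} gives a segment parallel to some $c_1(L)$ without the Bergstr\"om property. If $S$ is projective, it gives one for every ample $L$. Since $S$ has no holomorphic vector fields, $\T$ is a maximal torus by Lemma \ref{l:torus}. Every extremal metric is then vertically extremal up to an automorphism, and Proposition \ref{p:counter} concludes the proof. \qed

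\end{document}
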